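# Eynard's intersection formula from one heat equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eynard expressed the topological recursion invariants of any regular spectral curve as intersection numbers on a moduli space of coloured curves. We give a short proof of the full theorem, including the free energies. Along a path from the Airy data to the given data, the intersection numbers satisfy one heat equation. The heat operator commutes with the loop operator, so it carries the Witten–Kontsevich constraints to the topological recursion. Nothing about the recursion is used except its definition.

## 1. Introduction

Eynard's theorem [E2, Theorem 4.1] writes the invariants $W_{g,n}$ and $F_g$ of [EO] as sums, over coloured stable graphs, of integrals of $\psi$ and $\kappa$ classes. For the Airy curve it is the Witten–Kontsevich theorem. The proofs discussed below all take that theorem as given, and so do we.

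### Earlier proofs

Eynard starts from the theorem on $\kappa$ classes for the deformed Airy curve. He obtains the case of one branch point from the variational formulas of the recursion [E1]. He then expands the recursion in trivalent graphs, cuts them and reorders the residues [E2]. Dunin-Barkowski, Orantin, Shadrin and Spitz [DOSS] prove a graph-sum version for local curves, with extra marked points in place of $\kappa$ classes. Related gluing arguments appear in [BS, ABDKS].

The simplest route known to us is by conjugation. It comes from Airy structures [KS, ABCO, BBCCN], and Xiong and Zhou [XZ] recently gave a direct proof of Eynard's formula along these lines. It has four stages.

1. Obtain Virasoro constraints for $\kappa$ integrals, from the theorem that their generating function is a shift of the Witten–Kontsevich function [MZ, LX].
2. Identify the graph sum, by Wick's theorem, with the action of the exponential of a second-order operator.
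3. Conjugate the constraints by this exponential.
4. Identify the new constraints with the residue recursion. In [XZ] this is done by expanding the recursion kernel and matching structure constants and initial values.

### What is new

The theorem is Eynard's, and our contribution is a shorter proof. We deform $y$ and $B$ at the same time and never integrate the deformation. Stages 1–3 are replaced by one application of the product rule (Lemma 1) and one commutator (Lemma 2). In stage 4 the denominator of the kernel cancels. As a result, the proof needs

- no shift theorem, no previously known recursion for $\kappa$ integrals, and no separate treatment of one branch point;
- no exponential of a differential operator, since every operator acts on polynomials;
- no structure constants or computation of initial values;
- no symmetry theorem or variational formula for the recursion, and no existence theorem for Airy structures.

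The identity behind Lemma 1 also gives the formula for $F_g$.

The ingredients have precedents. That changes of $y$ and $B$ transport Virasoro constraints is the principle of [G, KO, KS], and Lemma 2 is an infinitesimal form of it. The first-order part of our heat equation is the differential equation behind the shift theorem (see [MZ, KN]). Its second-order part is the usual edge-cutting identity for Feynman graphs. The passage from a quadratic loop equation to the recursion follows the idea of [BEO]. We prove all of these steps here.

### The two results we quote

**Forgetting a point** [AC, §1]. Let $\pi:\overline{\mathcal M}_{g,n+1}\to\overline{\mathcal M}_{g,n}$ be the forgetful map and put $\psi=\psi_{n+1}$. By definition $\kappa_k=\pi_*\psi^{k+1}$, so $\kappa_0=2g-2+n$. On $\overline{\mathcal M}_{g,n+1}$,
$$
\kappa_k=\pi^*\kappa_k+\psi^k\quad(k\ge0),\qquad \psi\,\psi_i=\psi\,\pi^*\psi_i\quad(i\le n).\tag{1}
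$$

**Witten–Kontsevich theorem** [W, K], in the form of [DVV]. Put $(-1)!!=1$ and $\partial_d=\partial/\partial t_d$, with $\partial_{-1}=0$. The series
$$
Z^{\rm WK}(t;\hbar)=\exp\sum_{2g-2+n>0}\frac{\hbar^{2g-2+n}}{n!}\sum_{d_1,\dots,d_n\ge0}t_{d_1}\cdots t_{d_n}\int_{\overline{\mathcal M}_{g,n}}\psi_1^{d_1}\cdots\psi_n^{d_n}
$$
is annihilated, for each $m\ge-1$, by
$$
\sum_{d\ge0}\frac{(2d+2m+1)!!}{(2d-1)!!}\Big(t_d-\frac{\delta_{d,1}}{\hbar}\Big)\partial_{d+m}
+\frac12\sum_{i+j=m-1}(2i+1)!!\,(2j+1)!!\,\partial_i\partial_j
+\frac{\delta_{m,-1}}2t_0^2+\frac{\delta_{m,0}}8.\tag{2}
$$

## 2. The theorem

### The recursion

A *regular spectral curve* consists of a Riemann surface $C$, not necessarily compact or connected, analytic functions $x,y$, and a symmetric meromorphic bidifferential $B$. The only pole of $B$ is on the diagonal, where $B=dz\,dz'/(z-z')^2+\text{holomorphic}$. The zeros of $dx$ are simple and form a finite set $A$. At each of them $y$ is holomorphic and $dy\ne0$.

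Near $a\in A$ choose a coordinate $w$ with $x=x(a)+w^2/2$, and let $z\mapsto\bar z$ be the involution $w\mapsto-w$. Put $W_{0,1}=y\,dx$ and $W_{0,2}=B$. For $2g-1+n>0$ and $I=\{1,\dots,n\}$, define
$$
W_{g,n+1}(z_0,z_I)=\sum_{a\in A}\operatorname*{Res}_{z=a}K(z_0,z)\Big(W_{g-1,n+2}(z,\bar z,z_I)+{\sum_{h,\;J\subset I}}'\,W_{h,|J|+1}(z,z_J)\,W_{g-h,n-|J|+1}(\bar z,z_{I\setminus J})\Big).\tag{3}
$$
The prime omits the two terms containing $W_{0,1}$, terms of negative genus are zero, and
$$
K(z_0,z)=\frac{\int_{\bar z}^zB(z_0,\cdot)}{2\,(y(z)-y(\bar z))\,dx(z)}.
$$
For $g\ge2$ put
$$
F_g=W_{g,0}=\frac1{2-2g}\sum_{a\in A}\operatorname*{Res}_{z=a}W_{g,1}(z)\int_a^zy\,dx.
$$

### Local data

Near $a$, and near $(a,b)\in A^2$, expand
$$
y=\sum_{j\ge0} y_{a,j}w^j,\qquad B=\Big(\frac{\delta_{ab}}{(w-w')^2}+\sum_{i,j\ge0}B_{a,i;b,j}\,w^iw'^j\Big)dw\,dw'.
$$
Define
$$
\begin{aligned}
\exp\Big(-\sum_{k\ge0}s_{a,k}\psi^k\Big)&=-\sum_{k\ge0}(2k+1)!!\,y_{a,2k+1}\,\psi^k,\\
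T_a(\psi)=\sum_dT_{a,d}\,\psi^d&=\psi\exp\Big(-\sum_{k\ge0}s_{a,k}\psi^k\Big),\\
\hat B_{ab}(\psi,\psi')=\sum_{k,l}\hat B_{a,k;b,l}\,\psi^k\psi'^l&=\sum_{k,l\ge0}(2k-1)!!\,(2l-1)!!\,B_{a,2k;b,2l}\,\psi^k\psi'^l,\\
\theta_{a,d}(z)&=(2d-1)!!\operatorname*{Res}_{z'=a}B(z,z')\,w(z')^{-2d-1}.
\end{aligned}
$$
The numbers $s_{a,k}$ exist because $y_{a,1}\ne0$. The form $\theta_{a,d}$ has its only pole at $a$, with principal part $(2d+1)!!\,w^{-2d-2}dw$. Greek indices $\alpha,\beta$ stand for pairs $(a,d)\in A\times\mathbb Z_{\ge0}$. Note that $\hat B_{\alpha\beta}=\hat B_{\beta\alpha}$.

For a form $\omega=f(w)\,dw$ near $a$, let $[\omega]=\frac12(f(w)+f(-w))$. With $e_d=w^{2d}/(2d-1)!!$, the definitions give
$$
\begin{gathered}
{}[y\,dx]=-\sum_dT_{a,d}\,e_d,\qquad [B(\cdot,z')]=\sum_d\theta_{a,d}(z')\,e_d,\\
[\theta_{b,d}]=\delta_{ab}\frac{(2d+1)!!}{w^{2d+2}}+\sum_k\hat B_{a,k;b,d}\,e_k.
\end{gathered}\tag{4}
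$$

### The intersection numbers

By a *graph* we mean a stable graph with numbered legs and vertices coloured by $A$. Thus a vertex $v$ has a colour $a_v$, a genus $g_v$ and a valence $n_v$, with $\chi_v=2g_v-2+n_v>0$. Loops and multiple edges are allowed. A half-edge $h$ has the colour $a_h$ of its vertex. A connected graph with $n$ legs has genus $g$ if $\sum_v\chi_v=2g-2+n$.

Put $\Lambda_a=\exp\sum_{k\ge0}s_{a,k}\kappa_k$. For $\alpha_i=(a_i,d_i)$ define
$$
\langle\tau_{\alpha_1}\cdots\tau_{\alpha_n}\rangle_g=\sum_\Gamma\frac1{|\operatorname{Aut}\Gamma|}\int_{\prod_v\overline{\mathcal M}_{g_v,n_v}}\prod_v\Lambda_{a_v}\prod_{\text{edges }\{h,h'\}}\hat B_{a_ha_{h'}}(\psi_h,\psi_{h'})\prod_{i=1}^n\psi_i^{d_i}.\tag{5}
$$
The sum is over connected graphs of genus $g$ whose $i$-th leg has colour $a_i$. These numbers are symmetric in the $\alpha_i$. For fixed $(g,n)$, only finitely many are nonzero, by dimension.

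> **Theorem (Eynard).** For every regular spectral curve and all $g,n\ge0$ with $2g-2+n>0$,
> $$
> W_{g,n}(z_1,\dots,z_n)=\sum_{\alpha_1,\dots,\alpha_n}\langle\tau_{\alpha_1}\cdots\tau_{\alpha_n}\rangle_g\;\theta_{\alpha_1}(z_1)\cdots\theta_{\alpha_n}(z_n).\tag{6}
> $$
> In particular $F_g=\langle\ \rangle_g$ for $g\ge2$.

Eynard uses a different normalization, allows an auxiliary kernel, and also states two Laplace-transformed versions. Section 4 derives all of these from (6).

## 3. Proof

### Step 1. The heat equation

Introduce a parameter $\varepsilon$. Multiply each edge factor in (5) by $\varepsilon$. In $\Lambda_a$ and $T_a$, replace $s_{a,k}$ by $\varepsilon s_{a,k}$ for $k\ge1$, leaving $s_{a,0}$ unchanged. The symbols $s_{a,k}$ and $\hat B_{\alpha\beta}$ keep their original values. With a dot for $\partial_\varepsilon$,
$$
\dot\Lambda_a=\sum_{k\ge1}s_{a,k}\,\kappa_k\,\Lambda_a,\qquad \dot T_a=-\sum_{k\ge1}s_{a,k}\,\psi^k\,T_a=O(\psi^2).\tag{7}
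$$

By (1), $T_a(\psi)\Lambda_a=\psi\,\pi^*\Lambda_a$. Hence, for every monomial $M$ in $\psi_1,\dots,\psi_n$ and every $k\ge0$, the projection formula gives
$$
\int_{\overline{\mathcal M}_{g,n+1}}\psi^k\,T_a(\psi)\,\Lambda_aM=\int_{\overline{\mathcal M}_{g,n}}\kappa_k\,\Lambda_aM.\tag{8}
$$

Take variables $t_\alpha$, write $\partial_\alpha=\partial/\partial t_\alpha$, and set
$$
\mathcal F=\sum_{2g-2+n>0}\frac{\hbar^{2g-2+n}}{n!}\sum_{\alpha_1,\dots,\alpha_n}\langle\tau_{\alpha_1}\cdots\tau_{\alpha_n}\rangle_g\,t_{\alpha_1}\cdots t_{\alpha_n},\qquad Z=e^{\mathcal F}.
$$
The coefficient of each power of $\hbar$ in $Z$ is a polynomial in $\varepsilon$ and finitely many $t_\alpha$. All differentiation below is coefficientwise.

**Lemma 1.** $HZ=0$, where
$$
H=\partial_\varepsilon+\frac1\hbar\sum_\alpha\dot T_\alpha\,\partial_\alpha-\frac12\sum_{\alpha,\beta}\hat B_{\alpha\beta}\,\partial_\alpha\partial_\beta.
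$$

*Proof.* A graph is the disjoint union of its components. So $\partial_{\alpha_1}\cdots\partial_{\alpha_n}Z|_{t=0}$ is the sum (5) taken over all graphs, connected or not, with the extra weight $\hbar^{\sum\chi_v}$. In particular, applying $\partial_\alpha$ to $Z$ adds a leg.

Differentiate this sum in $\varepsilon$. The derivative falls on one edge or on one vertex. By the orbit–stabilizer formula, we may sum over graphs with a chosen oriented edge, or a chosen vertex, and divide by the number of automorphisms that preserve the choice.

*Edges.* Cutting identifies graphs with a chosen oriented edge with graphs having two more numbered legs. It preserves automorphism groups and $\sum\chi_v$. Each edge has two orientations, so the edges contribute $\frac12\sum\hat B_{\alpha\beta}\partial_\alpha\partial_\beta Z$.

*Vertices.* By (7) and (8), differentiating $\Lambda_{a_v}$ has the same effect as attaching to $v$ a new leg carrying $-\dot T_{a_v}(\psi)$. Attaching the leg preserves automorphism groups and raises $\sum\chi_v$ by one. Every graph with one more leg arises exactly once, except those in which that leg is on a vertex of type $(0,3)$ or $(1,1)$. These exceptions have weight zero, because $\psi^2=0$ on $\overline{\mathcal M}_{0,3}$ and $\overline{\mathcal M}_{1,1}$. So the vertices contribute $-\hbar^{-1}\sum\dot T_\alpha\partial_\alpha Z$. ∎

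### Step 2. The commutator

Fix $a\in A$ and define
$$
\phi=\sum_d\Big(t_{a,d}-\frac{T_{a,d}}\hbar\Big)e_d,\qquad R=\sum_{k,\beta}\hat B_{a,k;\beta}\,e_k\,\partial_\beta,\qquad D=\sum_d\frac{(2d+1)!!}{w^{2d+2}}\,\partial_{a,d}+\varepsilon R.
$$
The commutator $\rho=R\phi-\phi R=\sum_{k,l}\hat B_{a,k;a,l}\,e_ke_l$ is a scalar series, equal to $B_{a,0;a,0}+O(w^2)$. The *loop operator* is
$$
L=\phi^2+2\phi D+D^2+\frac1{4w^2}+\varepsilon\rho.
$$
Only finitely many $\partial_\beta$ act nontrivially on a given polynomial, and $D$ is never applied to $\phi$. So the coefficient of each power of $\hbar$ in $LZ$ is a well-defined Laurent series in $w^2$ with polynomial coefficients.

**Lemma 2.** $LZ=O(w^2)$.

*Proof.* In $[H,\phi]$ the two terms containing $\dot T$ cancel, leaving $[H,\phi]=-R$. Also $[H,D]=R$ and $[R,D]=0$. Therefore
$$
[H,L]=-(R\phi+\phi R)+2(\phi R-RD)+2RD+\rho=0.
$$
Let $G$ be the coefficient of $w^{-2m-2}$ in $LZ$, where $m\ge-1$. Lemma 1 now gives $HG=0$.

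At $\varepsilon=0$ only graphs without edges contribute, $\Lambda_{a_v}=e^{s_{a_v,0}\chi_v}$, and $T_a=e^{-s_{a,0}}\psi$. Thus
$$
Z|_{\varepsilon=0}=\prod_{b\in A}Z^{\rm WK}(t_{b,\bullet};\,e^{s_{b,0}}\hbar).
$$
The coefficient of $w^{-2m-2}$ in $L|_{\varepsilon=0}$ is twice the operator (2) for the factor $b=a$. Hence $\varepsilon$ divides $G$.

If $\varepsilon^j$ divides $G$ for some $j\ge1$, then $HG=0$ shows that $\varepsilon^j$ divides $\partial_\varepsilon G$, and so $\varepsilon^{j+1}$ divides $G$. Therefore $G=0$. ∎

### Step 3. The residue

Set $\varepsilon=1$ from now on. Let $\Omega_{g,n}$ be the right side of (6), and put $\Omega_{0,1}=y\,dx$ and $\Omega_{0,2}=B$. We show that the $\Omega_{g,n}$ satisfy (3).

By (4), $D=\sum_\beta[\theta_\beta]\,\partial_\beta$. Put $U=\phi+D\mathcal F$. Dividing Lemma 2 by $Z$ gives
$$
U^2+D^2\mathcal F+\frac1{4w^2}+\rho=O(w^2).\tag{9}
$$
Fix $z_0,z_1,\dots,z_n\notin A$ and consider the derivations $\nabla_i=\sum_\alpha\theta_\alpha(z_i)\,\partial_\alpha$. For $J\subset I$,
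$$
\Big(\prod_{i\in J}\nabla_i\Big)U\,\Big|_{t=0}=\sum_{h\ge0}\hbar^{2h-1+|J|}\,[\Omega_{h,|J|+1}(\cdot,z_J)].
$$
Here $D\mathcal F$ supplies the stable terms, and by (4) $\phi$ supplies $\Omega_{0,1}$ and $\Omega_{0,2}$.

Let $2g-1+n>0$. Apply $\nabla_1\cdots\nabla_n$ to (9), set $t=0$, and take the coefficient of $\hbar^{2g-2+n}$. The result is
$$
2\,[y\,dx]\,[\Omega_{g,n+1}(\cdot,z_I)]+Q=O(w^2),\tag{10}
$$
where
$$
Q=[\![\Omega_{g-1,n+2}(\cdot,\cdot,z_I)]\!]+{\sum_{h,J}}'\,[\Omega_{h,|J|+1}(\cdot,z_J)]\,[\Omega_{g-h,n-|J|+1}(\cdot,z_{I\setminus J})].
$$
The double bracket replaces $\theta_\alpha\otimes\theta_\beta$ by $[\theta_\alpha][\theta_\beta]$. For $(g,n)=(1,0)$ it stands for $\frac1{4w^2}+\rho$.

Write the large parenthesis in (3), with $\Omega$ in place of $W$, as $S(w)\,dw^2$. The function $S$ is even, because that expression is symmetric in $z$ and $\bar z$. We claim that
$$
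S=-Q+O(w^2).\tag{11}
$$
For $(g,n)=(1,0)$ this is the expansion $B(z,\bar z)=-\big(\frac1{4w^2}+B_{a,0;a,0}+O(w^2)\big)dw^2$.

In all other cases, $S\,dw^2$ is a finite linear combination of products $\omega_1(z)\,\omega_2(\bar z)=-f_1(w)f_2(-w)\,dw^2$, where each $\omega_j=f_j\,dw$ is some $\theta_\alpha$ or $B(\cdot,z_i)$. The odd parts $f_j^{\rm odd}$ are holomorphic, hence $O(w)$. The even part of $-f_1(w)f_2(-w)$ is therefore
$$
-[\omega_1][\omega_2]+f_1^{\rm odd}f_2^{\rm odd}=-[\omega_1][\omega_2]+O(w^2).
$$
This proves (11).

By (4), the kernel is
$$
K(z_0,z)=\frac1{2\,[y\,dx]\,dw}\sum_d\theta_{a,d}(z_0)\frac{w^{2d+1}}{(2d+1)!!}.
$$
It has at most a simple pole at $w=0$, since $[y\,dx]=y_{a,1}w^2+\cdots$. So the error terms in (10) and (11) contribute no residue, and $2[y\,dx]$ cancels:
$$
\operatorname*{Res}_{z=a}K(z_0,z)\,S\,dw^2=\sum_d\theta_{a,d}(z_0)\operatorname*{Res}_{w=0}\frac{w^{2d+1}}{(2d+1)!!}\,[\Omega_{g,n+1}(\cdot,z_I)]\,dw.
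$$
By (4), the last residue is the coefficient of $\theta_{a,d}$ in $\Omega_{g,n+1}(\cdot,z_I)$. Summing over $a$ gives $\Omega_{g,n+1}(z_0,z_I)$.

Thus $\Omega$ satisfies (3). Induction on $2g-2+n$ proves (6) for $n\ge1$.

### Step 4. The free energies

Let $g\ge2$. By (4), $\sum_a\operatorname{Res}_{z=a}\theta_\alpha(z)\int_a^zy\,dx=-T_\alpha$. The case $n=1$ of (6) then gives
$$
(2g-2)F_g=\sum_\alpha T_\alpha\langle\tau_\alpha\rangle_g.
$$
The right side is a sum over connected graphs with one leg, which carries $T_a(\psi)$. The leg cannot lie on a vertex of type $(1,1)$, since $g\ge2$. If it lies on a vertex of type $(0,3)$ the weight is zero, since $T_a=O(\psi)$.

Otherwise remove the leg, as in Lemma 1. By (8) with $k=0$, this leaves a graph with a chosen vertex $v$ and an extra factor $\kappa_0=\chi_v$. Since $\sum_v\chi_v=2g-2$, the right side equals $(2g-2)\langle\ \rangle_g$. This completes the proof of the theorem. ∎

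## 4. The forms of the theorem stated by Eynard

### The auxiliary kernel

Eynard's integral over the coloured moduli space $\overline{\mathcal M}^{\mathfrak b}_{g,n}$, where $\mathfrak b=|A|$, is by definition a sum over coloured nodal degenerations, that is, over graphs [E2, §§4.3–4.4 and Appendix A].

He allows an arbitrary Bergman kernel $\mathring B$ near each branch point. Form $E_{aa}(\psi,\psi')$ from $\mathring B$ as $\hat B_{aa}$ is formed from $B$, and put $E_{ab}=0$ for $a\ne b$. His edge factor is $\hat B_{ab}-E_{ab}$, and his vertex class has the additional factor $\exp(\frac12\sum_\delta l_{\delta*}E_{aa})$. Here $\sum_\delta l_{\delta*}$ is the operator that adds a node, and its $j$-th power adds $j$ distinct nodes [E1, §3.4]. So each vertex is itself a sum of the form (5), over graphs of one colour $a$ with edge factor $E_{aa}$.

Insert these graphs into the vertices. The result is a graph with a chosen subset of edges, each of which has both ends of the same colour. Contracting the subset undoes the insertion, compatibly with isomorphisms. Summing over subsets gives each edge the factor $E_{ab}+(\hat B_{ab}-E_{ab})=\hat B_{ab}$. Thus every choice of $\mathring B$ gives the sum (5).

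### Normalization

The steepest descent contour $\gamma_a$ in [E2] need only exist near $a$. Laplace integrals along it are read as large-$\mu$ expansions, computed term by term. For a form without residue this means
$$
\int_{\gamma_a}e^{-\mu x}\sum_jc_jw^j\,dw=\sqrt{\frac{2\pi}\mu}\;e^{-\mu x(a)}\sum_k(2k-1)!!\,c_{2k}\,\mu^{-k},\tag{12}
$$
where $(-2d-3)!!=(-1)^{d+1}/(2d+1)!!$ for $d\ge0$.

Eynard uses the coordinate $\zeta=w/\sqrt2$. His coefficients $\hat B_{a,k;b,l}$ equal ours, and his forms are $d\xi_{a,d}=-\sqrt2\,\theta_{a,d}$. His times are defined by the first equality below, and the second follows from (4) and (12):
$$
e^{-\sum_k\hat t_{a,k}\mu^{-k}}=\frac{2\mu^{3/2}e^{\mu x(a)}}{\sqrt\pi}\int_{\gamma_a}e^{-\mu x}\,y\,dx=-2\sqrt2\;e^{-\sum_ks_{a,k}\mu^{-k}}.
$$
We use the constant $2/\sqrt\pi$ of [E1, Theorem 3.3]. The constant $1/(2\sqrt\pi)$ in the arXiv text of [E2] is a misprint: it would make the formula for $W_{0,3}$ wrong by a factor of $4$.

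Hence $s_{a,k}=\hat t_{a,k}$ for $k\ge1$, and $e^{s_{a,0}}=-2\sqrt2\,e^{\hat t_{a,0}}$. Passing to his variables multiplies every graph by
$$
(-2\sqrt2)^{2g-2+n}(-\sqrt2)^{-n}=2^{3g-3+n}.
$$
Writing $\hat\Lambda$ for his class and $\sigma(i)$ for the colour of the $i$-th leg, (6) becomes
$$
W_{g,n}(z_1,\dots,z_n)=2^{3g-3+n}\int_{\overline{\mathcal M}^{\mathfrak b}_{g,n}}\hat\Lambda\;\prod_{i=1}^n\Big(\sum_d\psi_i^d\,d\xi_{\sigma(i),d}(z_i)\Big).\tag{13}
$$
This is the first formula of [E2, Theorem 4.1]. For $n=0$ it is the fourth.

### The Laplace forms

By (4) and (12),
$$
\int_{\gamma_a}e^{-\mu x}\sum_d\psi^d\,d\xi_{b,d}=\frac{2\sqrt\pi\,e^{-\mu x(a)}}{\sqrt\mu}\Big(\frac{\delta_{ab}\,\mu}{1+\mu\psi}-\hat B_{ab}(1/\mu,\psi)\Big).\tag{14}
$$
Applying this to each leg of (13) gives Eynard's second formula.

His third formula is stated under the hypotheses of [E2, Lemma 4.1]. Of these we need only that $C$ is compact and $dx$ is meromorphic. The formula uses the series
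$$
f_{ac}(\mu)=\frac{e^{\mu x(a)}}{2\sqrt{\pi\mu}}\int_{\gamma_a}e^{-\mu x}\,d\xi_{c,0}=\delta_{ac}-\mu^{-1}\hat B_{ac}(1/\mu,0).
$$

We use a standard residue argument (compare [DNOPS]). The meromorphic form $\theta_{a,k}\theta_{b,l}/dx$ has poles only in $A$. Its residue at $c\in A$ is the constant term of $[\theta_{a,k}][\theta_{b,l}]$, computed at $c$. The residues sum to zero, so (4) gives
$$
\hat B_{a,k+1;b,l}+\hat B_{a,k;b,l+1}+\sum_{c\in A}\hat B_{a,k;c,0}\,\hat B_{b,l;c,0}=0.
$$
This says that the coefficients of $u^{k+1}v^{l+1}$ agree on the two sides of
$$
(u+v)\,\hat B_{ab}(u,v)=\delta_{ab}-\sum_{c\in A}f_{ac}(1/u)\,f_{bc}(1/v).
$$
The two sides also agree at $u=0$ and at $v=0$, by the formula for $f_{ac}$. So the identity holds, and the parenthesis in (14) equals
$$
\frac{\mu}{1+\mu\psi}\sum_{c\in A}f_{ac}(\mu)\,f_{bc}(1/\psi).
$$
This gives the third formula, and with it the whole of [E2, Theorem 4.1].
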